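\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\En}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\hh}{\mathbf h}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\jl}{\langle\lambda\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for the non-abelian X-ray transform]{An elementary proof of uniqueness for the non-abelian X-ray transform under convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paternain, Salo, Uhlmann and Zhou proved that scattering data determine a connection and a Higgs field up to gauge on any compact Riemannian manifold of dimension $\geq 3$ that has strictly convex boundary and carries a strictly convex function. We give a short, self-contained proof of this theorem and of the injectivity theorem for the attenuated ray transform behind it. The proof uses ordinary differential equations and integration by parts, and no microlocal or Fourier analysis. Its main ingredient is a Pestov identity with a Gaussian weight, which localizes at a strictly convex hypersurface.
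\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a compact Riemannian $n$-manifold with strictly convex boundary, $SM$ its unit sphere bundle and $X$ the geodesic vector field. A \emph{pair} $(A,\Phi)$ consists of a connection $A$ and a Higgs field $\Phi$. These are arbitrary $N\times N$ matrices of smooth complex 1-forms and of smooth complex functions, respectively. Put $\A(z,v)=A_z(v)+\Phi(z)$. For a unit speed geodesic $\gamma:[0,\tau]\to M$ joining boundary points, let $W=W_{\A}$ solve
\[
\dot W=W\A(\gamma,\dot\gamma),\qquad W(0)=\id .
\]
Then $W^{-1}$ is the fundamental solution of $\p_t+\A(\gamma,\dot\gamma)$. The \emph{scattering data} of the pair and the \emph{attenuated ray transform} of $h:SM\to\Cx^N$ are
\[
C_{A,\Phi}(\gamma)=W(\tau)^{-1},\qquad I_{\A}h(\gamma)=\int_0^\tau W(t)\,h(\gamma(t),\dot\gamma(t))\,dt .
\]
A function is \emph{strictly convex} if it is smooth with positive definite Hessian. If $M$ carries such a function, all its geodesics have finite length. Our aim is a simple proof of the main theorem of Paternain, Salo, Uhlmann and Zhou.

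\begin{thm}[{\cite[Theorem 1.1]{PSUZ}}]\label{thm:main}
Suppose that $n\geq3$ and that $M$ carries a strictly convex function. If two pairs satisfy $C_{A,\Phi}=C_{B,\Psi}$, then
\[
B=G^{-1}dG+G^{-1}AG,\qquad \Psi=G^{-1}\Phi G
\]
for some $G\in C^\infty(M;GL(N,\Cx))$ equal to the identity on $\p M$.
\end{thm}

As in \cite{PSUZ}, this is deduced from a linear statement. Call $h$ \emph{affine} if $h(z,v)=\alpha_z(v)+f(z)$, where the 1-form $\alpha$ and the function $f$ are smooth and $\Cx^N$-valued.

\begin{thm}[{\cite[Theorem 1.6]{PSUZ}}]\label{thm:linear}
Let $n\geq 3$. Let $U\subset M$ be open, and let $\rho:U\to\R$ be a strictly convex function such that $\{\rho\geq c\}$ is compact for every $c>\inf\rho$. Suppose that $(A,\Phi)$ is a pair on $U$, that $h$ is affine on $SU$, and that $I_{\A}h$ vanishes on all geodesics in $U$ joining points of $\p M$. Then $h=(X+\A)p$ for some $p\in C^\infty(U;\Cx^N)$ vanishing on $U\cap\p M$.
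\end{thm}

The work lies in the following unique continuation property.

\begin{thm}\label{thm:local}
Let $(\Omega,g)$ be a Riemannian manifold without boundary of dimension $n\geq3$, with a pair $(A,\Phi)$ and a strictly convex function $\rho$. Let $z_0\in\Omega$ and $u\in C^\infty(S\Omega;\Cx^N)$, and suppose that $h=(X+\A)u$ is affine. If $u(z,\cdot)$ is constant whenever $\rho(z)>\rho(z_0)$, then $u(z,\cdot)$ is constant for all $z$ near $z_0$.
\end{thm}

The proof rests on two observations. The first concerns a model. After a parabolic dilation of coordinates $z=(x,y)$ at $z_0$, the field $X$ is close to
\[
X_0=\lambda\p_x+\omega\cdot\p_y+\p_\lambda,\qquad v=(\lambda,\omega)\in\R\times\mathbb S^{n-2}.
\]
With the weight $e^{x-\lambda^2/2}$ and the vertical gradient $V=(\p_\lambda,(n-2)^{-1/2}\nabla_\omega)$, this field satisfies the exact $L^2$ identity
\begin{equation}\label{eq:model}
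\|VX_0u\|^2=\|X_0Vu\|^2+\|X_0u\|^2 .
\end{equation}
The factor $(n-2)^{-1/2}$ is where $n\geq3$ is needed. For the true equation, the identity bounds $h$, in a suitable gauge, by a small multiple of $u$ and $Vu$.

The second observation gives the reverse bound. The value $u(z,v)$ is an integral of $h$ over the past of the geodesic, and also one over its future. Multiplying the two expressions, we write $|Vu|^2$ in terms of $h$ and its derivatives at two independent points, and an integration by parts in these points removes the derivatives. The two bounds together form a Carleman estimate, which implies Theorem \ref{thm:local}.

The proof in \cite{PSUZ} follows Uhlmann and Vasy \cite{UV} and inverts a modified normal operator in Melrose's scattering calculus. It also needs a solenoidal gauge, obtained by inverting a Witten-type Laplacian on manifolds with corners as in \cite{SUV}, a gluing of local potentials, and a regularity theorem for the transport equation from \cite{PSU}. For scalar functions, Vasy \cite{Va} streamlined the method of \cite{UV} by means of a semiclassical calculus, and a recent exposition is \cite[Section 8]{HJS}. Both are pseudodifferential. We use none of these tools. The gauge is fixed by subtracting the average of $u$ over each fibre, and layer stripping reduces to maximizing $\rho$ on a closed set. On the other hand, we prove only uniqueness, whereas the microlocal method also yields stability estimates \cite{PSUZ,Bo}.

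Several ingredients are borrowed. The exponential weight, the Gaussian in $\lambda$ and the parabolic scaling come from \cite{UV}, and we use them with a small parameter as in \cite{Va}. The reduction of Theorem \ref{thm:main} to Theorem \ref{thm:linear} is that of \cite{PSU,PSUZ}, and Lemma \ref{lem:boundary} is a standard boundary determination argument (cf.\ \cite{LSU}). Energy identities for ray transforms go back to Mukhometov \cite{Mu} and to Pestov and Sharafutdinov \cite{PeSh}. Paternain and Salo \cite{PS} turned them into Carleman estimates that handle arbitrary pairs in negative curvature. Their weights are on the frequency side and, as they point out, do not give local results. To our knowledge, \eqref{eq:model} and its use for the local problem are new.

Section \ref{sec:setting} introduces the coordinates and the dilation. Section \ref{sec:pestov} proves the energy estimate, and Section \ref{sec:local} proves the reverse bound and Theorem \ref{thm:local}. Theorems \ref{thm:linear} and \ref{thm:main} follow in Sections \ref{sec:global} and \ref{sec:nonlinear}.

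\section{Geometric setting for the local problem}\label{sec:setting}

We extend $u$ to nonzero tangent vectors as a positively homogeneous function of degree $0$, and $\A$ and $h$ as functions of degree $1$. Thus $\A=A(v)+|v|_g\Phi$ and $h=\alpha(v)+|v|_gf$, and the equation $(X+\A)u=h$ holds for all $v\neq0$. Write $\varphi_t(z,v)=(\gamma(t),\dot\gamma(t))$ for the geodesic flow, and define $W_t(z,v)$ by $\p_tW_t=W_t\,(\A\circ\varphi_t)$, $W_0=\id$. The equation says that $\p_t(W_t\,u\circ\varphi_t)=W_t\,h\circ\varphi_t$. Hence, if $u(\varphi_T(z,v))=0$ for some $T$ of either sign, then
\begin{equation}\label{eq:duhamel}
u(z,v)=\int_T^0W_t(z,v)\,h(\varphi_t(z,v))\,dt .
\end{equation}
Subtracting a function $p(z)$ from $u$ keeps $h$ affine, since $(X+\A)p=(dp+Ap)(v)+|v|_g\Phi p$.

Assume now the hypotheses of Theorem \ref{thm:local}. If $d\rho(z_0)=0$, then $z_0$ is a strict local minimum and the conclusion holds by continuity. Otherwise take normal coordinates $(\xi,\tilde y)\in\R\times\R^{n-1}$ at $z_0$ in which $d\rho(z_0)$ is a positive multiple of $d\xi$. By strict convexity, near $z_0$ the set $\{\rho\leq\rho(z_0)\}$ lies in $\{\xi\leq-\kappa|\tilde y|^2\}$ for some $\kappa>0$. We arrange $\kappa=1$ by multiplying $g$ by $\kappa^2$, which only rescales the coordinates, $\Phi$ and $f$.

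Use the coordinates $\tilde z=(\tilde x,\tilde y)$ with $\tilde x=\xi+\frac12|\tilde y|^2$, and subtract the function $u(z,\p_{\tilde y_1})$ from $u$. On a small closed coordinate ball $O$ centred at $z_0$ we then have
\begin{equation}\label{eq:support}
u(\,\cdot\,,\p_{\tilde y_1})=0,\qquad u=0\ \text{ over }O\setminus D,\qquad\text{where } D=\{\tilde x\leq-\tfrac12|\tilde y|^2\}.
\end{equation}
The metric is Euclidean at $z_0$, and the geodesic leaving $z_0$ with velocity $\tilde v=(\tilde\lambda,\omega)$ is
\begin{equation}\label{eq:parabola}
\tilde t\mapsto\big(\tilde\lambda\tilde t+\tfrac12|\omega|^2\tilde t^{\,2},\ \tilde t\omega\big).
\end{equation}

We use two parameters $0<\eps\leq\delta\leq\delta_0$, where $\delta_0<1$ is small and fixed. Constants implicit in $\lesssim$ do not depend on $\eps$ or $\delta$. With $\Lambda=\operatorname{diag}(\eps,1,\dots,1)$, define the \emph{scaled variables} $z=(x,y)$, $v=(\lambda,\omega)$ and $t$ by
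\[
\tilde z=\eps\Lambda z=(\eps^2x,\eps y),\qquad \tilde v=\Lambda v=(\eps\lambda,\omega),\qquad \tilde t=\eps t .
\]
In the chart $z$, the geodesic with initial data $(z,v)$ is $\gamma(t)=(\eps\Lambda)^{-1}\tilde\gamma(\tilde t)$, where $\tilde\gamma$ is the geodesic with initial data $(\tilde z,\tilde v)$ in the chart $\tilde z$. Note that $\Lambda$ and $\eps\Lambda^{-1}$ have norm $1$.

We work in the chart $z$, and by homogeneity we may restrict $v$ to the cylinder $\Sigma=\R\times\mathbb S^{n-2}$. Let $\jl=(1+\lambda^2)^{1/2}$, let $X_0=v\cdot\p_z+\p_\lambda$, and put
\[
V=(V_0,\dots,V_{n-1})=\big(\p_\lambda,\,(n-2)^{-1/2}\nabla_\omega\big),
\]
where $\nabla_\omega$ is the gradient on $\mathbb S^{n-2}$, written with its $n-1$ Cartesian components.

\begin{lemma}\label{lem:scaling}
For $|\tilde z|\leq\delta$ and $v\in\Sigma$, the field $X$ acts on functions of degree $0$ as $X_0+Y$, where
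\begin{equation}\label{eq:Y}
Y=\sum_j a_jV_j,\qquad |a|+|\p_za|+|Va|\lesssim\delta\jl^3 .
\end{equation}
Moreover, with $\sigma=\eps^{-1}|v|_g$, we have $|\sigma-1|+|V\sigma|+|\A|+|V\A|\lesssim\delta\jl^2$.
\end{lemma}

\begin{proof}
In the chart $\tilde z$, geodesics have acceleration $\Gamma(\tilde z,\tilde v)$, which is quadratic in $\tilde v$. By \eqref{eq:parabola}, $\Gamma(0,\tilde v)=(|\omega|^2,0)$. In the chart $z$ the acceleration is therefore
\[
\eps\Lambda^{-1}\Gamma(\eps\Lambda z,\Lambda v)=(|\omega|^2,0)+Q(z,v),
\]
where $Q=(Q_0,Q')$ is quadratic in $v$, and its coefficients and their $z$-derivatives are $\lesssim\delta$. Since $v\cdot\p_v$ annihilates functions of degree $0$, we may replace $Q\cdot\p_v$ on $\Sigma$ by
\[
Y=(Q_0-\lambda\,Q'\cdot\omega)\p_\lambda+Q'\cdot\nabla_\omega .
\]
This gives \eqref{eq:Y}. Next, $\sigma^2=g_{\tilde z}(\Lambda v,\Lambda v)$ is bounded below on $\Sigma$, and it differs from $|\omega|^2$ by a quadratic form in $v$ with coefficients $\lesssim\delta$. Finally, $\A=\eps(A_{\tilde z}(\Lambda v)+\sigma\Phi)$.
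\end{proof}

\section{A Pestov identity with Gaussian weight}\label{sec:pestov}

Let $\E$ denote the average over $\Sigma$ for the probability measure proportional to $e^{-\lambda^2/2}\,d\lambda\,d\omega$. Identify $\Cx^N$ with $\R^{2N}$, and for functions on $\R^n\times\Sigma$ put
\[
(u_1,u_2)=\int e^x\,\E[u_1\cdot u_2]\,dz,\qquad\|u\|^2=(u,u).
\]
In this section $u$ denotes any smooth function with compact support in $z$. All functions and coefficients, and their derivatives, grow at most polynomially in $\lambda$. Integration by parts gives the formal adjoints
\begin{equation}\label{eq:adjoints}
\p_x^*=-\p_x-1,\quad \p_y^*=-\p_y,\quad \p_\lambda^*=-\p_\lambda+\lambda,\quad \nabla_\omega^*=-\nabla_\omega+(n-2)\omega,
\end{equation}
understood componentwise. In particular $X_0^*=-X_0$. Let $\perp$ denote the projection onto $\omega^\perp$ in $\R^{n-1}$. The fields
\[
H=[V,X_0]=\big(\p_x,\,(n-2)^{-1/2}\p_y^\perp\big)
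\]
commute with $X_0$. For $Y=0$, the next lemma is \eqref{eq:model}.

\begin{lemma}\label{lem:pestov}
If $Y=\sum a_jV_j$ with real $a_j$, and $F=(X_0+Y)u$, then
\begin{multline}\label{eq:pestov}
\|Hu-VF\|^2+\|F\|^2-\|VF\|^2\\
=(F,Yu)-\big([V,Y]u+(Y^*1)Vu,\,Hu\big)-\big([H,Y]u,\,Vu\big).
\end{multline}
\end{lemma}

\begin{proof}
We have $VF=(X_0+Y)Vu+Hu+[V,Y]u$ and $HF=(X_0+Y)Hu+[H,Y]u$. Pair these with $Hu$ and $Vu$ respectively, and add. The leading terms combine into $(X_0+Y)(Vu\cdot Hu)$, and $X_0^*1=0$, so
\[
(VF,Hu)+(HF,Vu)=\|Hu\|^2+\big([V,Y]u+(Y^*1)Vu,\,Hu\big)+\big([H,Y]u,\,Vu\big).
\]
On the other hand, \eqref{eq:adjoints} and $\omega\cdot\nabla_\omega=0$ give
\begin{align*}
(\p_\lambda F,\p_xu)-(\p_xF,\p_\lambda u)&=(F,\lambda\p_xu+\p_\lambda u),\\
(\nabla_\omega F,\p_y^\perp u)-(\p_y^\perp F,\nabla_\omega u)&=(n-2)(F,\omega\cdot\p_yu).
\end{align*}
Therefore
\[
(VF,Hu)-(HF,Vu)=(F,X_0u)=\|F\|^2-(F,Yu).
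\]
Add this to the first display and complete the square.
\end{proof}

\begin{prop}\label{prop:energy}
Let $Y$ satisfy \eqref{eq:Y} on the support of $u$. Suppose that $\E u=0$ and
\[
(X_0+Y)u=\alpha(v)+f+\eta,
\]
where $\alpha=(\alpha_0,\alpha')$ and $f$ are smooth compactly supported functions of $z$. Then
\[
\|\alpha\|+\|f\|\lesssim R,\qquad\text{where }R=\|\eta\|+\|V\eta\|+\delta^{1/2}\|\jl^4Vu\| .
\]
\end{prop}

\begin{proof}
Put $\ell=\alpha(v)+f$ and $F=\ell+\eta$, and define $\En\geq0$ by $\En^2=\|Hu-V\ell\|^2+\|f\|^2$. Since
\[
\E|V\ell|^2=|\alpha_0|^2+\tfrac1{n-1}|\alpha'|^2=\E|\ell|^2-|f|^2,
\]
the left side of \eqref{eq:pestov} becomes $\En^2$ when $F$ is replaced by $\ell$. This replacement changes it by $\lesssim R(\En+\|\alpha\|+R)$.

We turn to the right side. Each $[V_i,V_j]$ is a combination of the $V_k$ with bounded coefficients, and each $[H_i,V_j]$ is such a combination of the $\p_{y_k}$. So \eqref{eq:Y} gives
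\[
|Yu|+|[V,Y]u|\lesssim\delta\jl^3|Vu|,\qquad|[H,Y]u|\lesssim\delta\jl^3(|Vu|+|\p_zu|),
\]
and $|Y^*1|\lesssim\delta\jl^4$. The one component of $\p_zu$ missing from $Hu$ is supplied by the equation:
\begin{equation}\label{eq:missing}
\omega\cdot\p_yu=F-\lambda\p_xu-\p_\lambda u-Yu .
\end{equation}
Thus $|\p_zu|\lesssim|F|+\jl|Hu|+\jl^3|Vu|$, and the right side of \eqref{eq:pestov} is $\lesssim R(\|F\|+\|Hu\|+R)$. Altogether,
\begin{equation}\label{eq:En}
\En^2\lesssim R(\En+\|\alpha\|+R).
\end{equation}

It remains to bound $\alpha$. Let $\beta=(\beta_0,\beta')=\p_zu-\alpha$, so that $Hu-V\ell=(\beta_0,(n-2)^{-1/2}(\beta')^\perp)$. Since $\E u=0$, we have $\E\beta=-\alpha$. Hence $\|\alpha_0\|\leq\|\beta_0\|\leq\En$ and $\|\p_xu\|\leq2\En$. As $\|u\|^2=-2(u,\p_xu)$, we also get $\|u\|\leq4\En$. Now write $\beta'=(\beta')^\perp+\omega(\omega\cdot\beta')$, and use \eqref{eq:missing} and $\E[\omega\,\p_\lambda u]=\E[\lambda\omega u]$ to obtain
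\[
-\alpha'=\E\big[(\beta')^\perp+\omega(f+\eta-Yu)-\lambda\omega(\beta_0+u)\big].
\]
By the Cauchy--Schwarz inequality on $\Sigma$, $\|\alpha\|\lesssim\En+R$. Then \eqref{eq:En} gives $\En\lesssim R$, and the claim follows.
\end{proof}

\section{Local uniqueness for the transport equation}\label{sec:local}

We return to the solution $u$ of Section \ref{sec:setting}. Over $O$, and in the scaled variables, define $w$ and $\hh$ by
\[
w=u-\E u,\qquad (X+\A)w=\alpha_\eps(v)+\sigma f_\eps,\qquad \hh=(\alpha_\eps,f_\eps).
\]
The vector $\hh$ is a function of $z$, and $\|\hh\|$ denotes its norm over $O$. Both $w$ and $\hh$ vanish outside $D$. They and their derivatives are bounded on $O\times\Sigma$ uniformly in $\eps$, because $u$ has degree $0$ and $|\Lambda v|\geq1$ on $\Sigma$.

Fix a smooth cutoff $0\leq\psi(\tilde z)\leq1$, independent of $\eps$, that is supported in $\{|\tilde z|<\delta\}$ and equals $1$ near $z_0$. We write $\nu$ for any quantity bounded by $Ce^{-c/\eps^2}$, where $C,c>0$ may depend on $\delta$ but not on $\eps$. Our weight is
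\begin{equation}\label{eq:weight}
e^{x-\lambda^2/2}=\exp\big(\eps^{-2}(\tilde x-\tilde\lambda^2/2)\big).
\end{equation}
On $D$ we have $\tilde x\leq0$, and $\tilde x$ has a negative upper bound on $D\cap\{\psi\neq1\}$. So the regions $\{\psi\neq1\}$ and $\{|\tilde\lambda|\geq\delta_0\}$ contribute only $\nu$ to the norms below.

\begin{lemma}\label{lem:reverse}
If $\delta_0$ is small enough, then $\|\jl^4\psi w\|+\|\jl^4\psi Vw\|\lesssim\|\hh\|+\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1: short geodesics.} In this proof $v$ ranges over $\R^n\setminus0$. Choose a small $T>0$, and then a small compact neighbourhood $\K$ of the sphere $\{\tilde z=0,\ \tilde\lambda=0,\ |\omega|=1\}$ in the space of $(\tilde z,\tilde v)$. By \eqref{eq:parabola} and continuity, geodesics with initial data in $\K$ stay in $O$ and satisfy $d^2\tilde x/d\tilde t^{\,2}\geq4/5$ for $|\tilde t|\leq T$, and they lie outside $D$ at $\tilde t=\pm T$.

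From now on let $(\tilde z,\tilde v)\in\K$ and $-T/\eps\leq s<0<t\leq T/\eps$, and put
\[
z_1=\gamma(s),\qquad z_2=\gamma(t),\qquad q=\frac{z_2-z_1}{t-s}.
\]
We may assume that the maps $z\mapsto z_1$ and $z\mapsto z_2$ (for fixed $v$) and $(z,v)\mapsto(z_1,q)$ are injective, with Jacobian determinants in $[\frac12,2]$. Indeed, in the unscaled variables they tend to the identity in $C^1$ as $T\to0$, and scaling conjugates them by linear maps. Let $J$ be the determinant of the last map.

Call a function of $(z,v,s,t)$ \emph{tame} if it and each of its $(z,v)$-derivatives is bounded by a polynomial in $|\lambda|,|s|,|t|$, uniformly in $\eps$. A fixed smooth function of the unscaled variables is tame, by the chain rule. Hence $W_t$, $\sigma$ and $\ddot\gamma(t)=\eps\Lambda^{-1}\ddot{\tilde\gamma}(\tilde t)$ are tame. Integrating in time, we find that $\dot\gamma(t)$ is tame, and so are its averages $(z_1-z)/s$, $(z_2-z)/t$ and $q$. Thus the Jacobian matrix of $(z,v)\mapsto(z_1,q)$ is tame, and by Cramer's rule so is its inverse.

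For fixed $s$ and $t$ we can also use $(z_1,z_2)$ as coordinates. Then $dz\,dv=(t-s)^{-n}J^{-1}dz_1\,dz_2$, and
\[
\p_{z_1}\big|_{z_2}=\p_{z_1}\big|_q-\frac{1}{t-s}\,\p_q,\qquad \p_{z_2}\big|_{z_1}=\frac1{t-s}\,\p_q .
\]
Since $|s|,|t|\leq t-s$, the fields $s\p_{z_1}|_{z_2}$ and $t\p_{z_2}|_{z_1}$ have tame coefficients in the basis $\p_z,\p_v$.

\emph{Step 2: past times future.} Apply \eqref{eq:duhamel} to $w$ in both time directions:
\[
w(z,v)=\int_{-T/\eps}^0P_s\,\hh(z_1)\,ds=-\int_0^{T/\eps}P_t\,\hh(z_2)\,dt .
\]
Here $P_t$ is the tame matrix $(\alpha,f)\mapsto W_t(\alpha(\dot\gamma(t))+\sigma f)$. Multiply the two expressions, and do the same with their $v$-derivatives. Since $s^{-1}\p_vz_1$ and $t^{-1}\p_vz_2$ are tame, $|w|^2+|\p_vw|^2$ is the integral in $(s,t)$ of a finite sum of terms
\[
m\cdot\big((s\p)^{\mu}\hh_i\big)(z_1)\cdot\big((t\p)^{\mu'}\hh_j\big)(z_2),\qquad |\mu|,|\mu'|\leq1,
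\]
where $m$ is tame and $\hh_i,\hh_j$ are real components of $\hh$.

Let $\chi(\tilde z,\tilde v)\geq0$ be smooth, supported in the interior of $\K$ and equal to $1$ near the sphere. Multiply each term by $\chi e^{x-2\lambda^2/5}$ and integrate in $(z,v)$, with $s$ and $t$ fixed. In the coordinates $(z_1,z_2)$, integration by parts moves both derivatives onto $m\chi J^{-1}e^{x-2\lambda^2/5}$. By Step 1, this produces $e^{x-2\lambda^2/5}$ times a tame function. Returning to $(z,v)$, we obtain for some $k$
\begin{multline}\label{eq:twopoint}
\int\chi e^{x-2\lambda^2/5}\big(|w|^2+|\p_vw|^2\big)\,dz\,dv\\
\lesssim\int(1+|\lambda|+|s|+|t|)^k\,e^{x-2\lambda^2/5}\,|\hh(z_1)|\,|\hh(z_2)|\,dz\,dv\,ds\,dt .
\end{multline}

\emph{Step 3: convexity.} By Step 1, the first coordinates of $z_1$ and $z_2$ satisfy $x_1\geq x+\lambda s+\frac25s^2$ and $x_2\geq x+\lambda t+\frac25t^2$. Since $s$ and $t$ have opposite signs, $\frac12|\lambda(s+t)|\leq\frac13\lambda^2+\frac3{16}(s^2+t^2)$. It follows that
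\[
x-\tfrac25\lambda^2\leq\tfrac12(x_1+x_2)-\tfrac1{80}(\lambda^2+s^2+t^2).
\]
The integrand on the right of \eqref{eq:twopoint} is therefore
\[
\lesssim e^{-(\lambda^2+s^2+t^2)/100}\big(e^{x_1}|\hh(z_1)|^2+e^{x_2}|\hh(z_2)|^2\big).
\]
Integrate first in $z$, changing variables to $z_1$ or $z_2$, and then in $v,s,t$. Since $\omega$ is bounded, \eqref{eq:twopoint} is $\lesssim\|\hh\|^2$.

Finally we return to $\Sigma$. Choose $\delta_0$ so that $\chi=1$ when $|\tilde z|,|\tilde\lambda|\leq\delta_0$ and $1-\delta_0\leq|\omega|\leq1$. Let $v\in\Sigma$ and $1-\delta_0\leq\theta\leq1$. By homogeneity,
\[
\jl^8e^{-\lambda^2/2}\big(|w|^2+|Vw|^2\big)(z,v)\lesssim e^{-2(\theta\lambda)^2/5}\big(|w|^2+|\p_vw|^2\big)(z,\theta v).
\]
Multiplying by $\psi^2e^x$ and integrating in $z$, $v$ and $\theta$, we see that the region $|\tilde\lambda|\leq\delta_0$ contributes $\lesssim\|\hh\|$ to the norms in the lemma. The rest contributes $\nu$.
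\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
We have $\E(\psi w)=0$ and
\[
(X_0+Y)(\psi w)=\psi\alpha_\eps(v)+\psi f_\eps+\eta,\qquad \eta=(\sigma-1)\psi f_\eps-\psi\A w+(v\cdot\p_z\psi)w .
\]
The last term of $\eta$ vanishes where $\psi=1$, and Lemma \ref{lem:scaling} bounds the other two. Proposition \ref{prop:energy}, followed by Lemma \ref{lem:reverse}, gives
\[
\|\hh\|\leq\|\psi\hh\|+\nu\lesssim\delta^{1/2}\big(\|\hh\|+\|\jl^4\psi w\|+\|\jl^4\psi Vw\|\big)+\nu\lesssim\delta^{1/2}\|\hh\|+\nu .
\]
Fix $\delta$ so small that the first term on the right can be absorbed. Then $\|\hh\|\leq\nu$. Since $Vw=Vu$, Lemma \ref{lem:reverse} yields $\|\psi Vu\|^2\leq Ce^{-c/\eps^2}$ for some $C,c>0$ and all $\eps\leq\delta$.

Rewriting this in the unscaled variables, in which $u$ does not depend on $\eps$, costs only a power of $\eps$. Let $\eps\to0$. By \eqref{eq:weight}, the $\tilde v$-derivatives of $u$ vanish at all points with $\psi>0$, $|\omega|=1$ and $\tilde x-\tilde\lambda^2/2>-c$. By \eqref{eq:support}, $u$ then vanishes near $(z_0,\p_{\tilde y_1})$, and so does $h$. An affine function that vanishes on an open subset of a sphere is zero, so $h=0$ over an open neighbourhood $O'\subset O$ of $z_0$.

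By \eqref{eq:parabola}, every geodesic through $z_0$ reaches $O'\setminus D$ without leaving $O'$, in at least one time direction. By compactness of the unit sphere, the same holds for all geodesics through points near $z_0$. Now \eqref{eq:duhamel} shows that $u=0$ over these points, so the original $u$ is constant on their fibres.
\end{proof}

\section{The global result for the attenuated ray transform}\label{sec:global}

Assume the hypotheses of Theorem \ref{thm:linear}. If $p_0\in C^\infty(U;\Cx^N)$ vanishes on $U\cap\p M$, then $I_{\A}(X+\A)p_0=0$, so we are free to replace $h$ by $h-(X+\A)p_0$.

\begin{lemma}\label{lem:boundary}
After such a replacement, $h$ vanishes to infinite order on $U\cap\p M$.
\end{lemma}

\begin{proof}
Let $r$ be the distance to $\p M$. Near $U\cap\p M$, solve $\p_rp_0+A(\p_r)p_0=\alpha(\p_r)$ along normal geodesics with $p_0|_{r=0}=0$, and extend $p_0$ to $U$ using a cutoff. After the replacement, $\alpha(\p_r)=0$ near $U\cap\p M$.

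Suppose that $h=r^kh_k$ there for some $k\geq0$, with $h_k=\alpha_k(v)+f_k$ affine. Then $\alpha_k(\p_r)=0$. Let $v$ be a unit vector tangent to $\p M$ at $z\in U\cap\p M$, and let $v_j\to v$ be strictly inward unit vectors at $z$. As $\p M$ is strictly convex, the corresponding geodesics $\gamma_j$ return to $\p M$ after positive times tending to $0$. Hence
\[
0=\frac{\int_{\gamma_j}r^k\,Wh_k\,dt}{\int_{\gamma_j}r^k\,dt}\longrightarrow h_k(z,v).
\]
Using both $v$ and $-v$, we find that $f_k$ and $\alpha_k$ vanish at $r=0$. So $h=r^{k+1}h_{k+1}$, and the lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Embed $M$ in a Riemannian $n$-manifold without boundary. Extend $A$, $\Phi$ and $\rho$ to an open set $\Omega$ with $\Omega\cap M=U$, on which $\rho$ is still strictly convex. By Lemma \ref{lem:boundary}, we may assume that the extension of $h$ by zero is smooth.

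Call $T\in\R$ an \emph{exit time} for $(z,v)\in S\Omega$ if the geodesic $\gamma$ stays in $\Omega$ between the times $0$ and $T$, and $\gamma(T)\notin M$. Exit times exist. For $z\notin M$, take $T=0$. For $z\in U$, follow $\gamma$ in a direction in which the initial derivative of $\rho\circ\gamma$ is nonnegative. Then $\rho\circ\gamma$ strictly increases, so $\gamma$ stays in a compact subset of $U$ as long as it stays in $M$. On that subset $\rho$ is bounded and $(\rho\circ\gamma)''$ has a positive lower bound, so $\gamma$ leaves $M$ through a point of $U$.

Define $u$ on $S\Omega$ by \eqref{eq:duhamel}, with $T$ any exit time. The choice does not matter: between two exit times, $h$ can be nonzero only on geodesic segments in $U$ joining points of $\p M$, and each segment contributes zero by hypothesis. An exit time for $(z,v)$ is also one for nearby vectors. Hence $u$ is smooth and solves $(X+\A)u=h$, and it vanishes over $\Omega\setminus M$.

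Let $K\subset U$ be the closure in $\Omega$ of the open set of points $z$ at which $u(z,\cdot)$ is not constant. Suppose that $K\neq\emptyset$. Since $\rho$ is not constant on any open set, $K$ meets one of the compact sets $\{z\in U:\rho(z)\geq c\}$ with $c>\inf_U\rho$. So $\rho|_K$ attains its maximum at some $z_0\in K$. But then Theorem \ref{thm:local} shows that $z_0\notin K$. Thus $K$ is empty and $u$ is a function $p(z)$, which vanishes on $U\cap\p M$ by continuity.
\end{proof}

\section{The nonlinear problem}\label{sec:nonlinear}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use the pseudo-linearization of \cite[Section 8]{PSU}. Let $\B=B+\Psi$. The formula $\hat{\A}Z=\A Z-Z\B$ defines a pair acting on the vector space $\Cx^{N\times N}$. Along a geodesic joining boundary points, $Z=W_{\A}^{-1}W_{\B}$ solves $\dot Z+\hat{\A}Z=0$. It equals $\id$ at both ends, because the scattering data agree. Thus $Z-\id$ vanishes at both ends and satisfies $(\p_t+\hat{\A})(Z-\id)=\B-\A$, which gives $I_{\hat{\A}}(\B-\A)=0$.

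Theorem \ref{thm:linear} with $U=M$ yields $p\in C^\infty(M;\Cx^{N\times N})$ with $p|_{\p M}=0$ and $(X+\hat{\A})p=\B-\A$. Then $G=\id+p$ satisfies
\[
XG+\A G-G\B=0,\qquad G|_{\p M}=\id .
\]
By uniqueness for ordinary differential equations, $G=Z$ along each maximal geodesic, so $G$ is invertible everywhere. The parts of the equation that are odd and even in $v$ read $dG+AG=GB$ and $\Phi G=G\Psi$.
\end{proof}

\end{document}
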